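\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\K{{\mathcal K}}
\def\B{{\mathcal B}}
\def\db{\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\title[Carleson measures on arbitrary bounded pseudoconvex domains]
{Carleson measures and Toeplitz operators for weighted Bergman spaces on arbitrary bounded pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Carleson embedding theorem on every bounded pseudoconvex domain in $\C^n$, with no assumption on the boundary or on the intrinsic geometry. It applies to the Bergman spaces weighted by a sufficiently large power of the Cheng--Yau function; the threshold and the constants do not depend on the domain. For these spaces we show that a positive Toeplitz operator is bounded if and only if its Berezin transform is bounded. We also characterize skew Carleson measures, vanishing skew Carleson measures and Schatten class Toeplitz operators, for all exponents. The proofs rest on a structure theorem for Bergman kernels on complete K\"ahler manifolds with Ricci curvature bounded below, valid without any non-collapsing hypothesis: each kernel has a bounded number of peaks, away from which it decays exponentially.
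\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a normed or quasi-normed space of holomorphic functions on a domain $D\Subset\C^n$, and let $0<q<+\infty$. A positive Borel measure $\mu$ on $D$ is a \emph{Carleson measure} for $A$ and $q$ if
\[
\int_D|f|^q\,d\mu\le C\|f\|_A^q\qquad\text{for all } f\in A\;.
\]
It is \emph{vanishing} if moreover the left-hand side tends to $0$ along every bounded sequence that tends to $0$ uniformly on compact sets. The notion goes back to Carleson's work on the corona problem \cite{C}. For Bergman spaces it is the basic tool in the study of the \emph{Toeplitz operators}
\[
T_\mu f(z)=\int_DK(z,w)f(w)\,d\mu(w)\;,
\]
where $K$ is the Bergman kernel.

Testing on normalized kernels shows that a Carleson measure for $A^2(D)$ and $2$ has bounded \emph{Berezin transform} $K(w,w)^{-1}\int_D|K(z,w)|^2\,d\mu(z)$. The converse is the Carleson embedding theorem. It was proved by Zhu \cite{Zhu} for bounded symmetric domains, and by Li \cite{Li} and Abate and Saracco \cite{AS} for strongly pseudoconvex domains. The widest general class for which it is known appears to be Zimmer's class of domains with bounded intrinsic geometry \cite{Zi}, which contains the convex domains and the pseudoconvex domains of finite type in $\C^2$.

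\begin{theorem}[Thuc \cite{Th}, Chen--Ouyang--Tang \cite{COT}]\label{th:big}
Let $D\Subset\C^n$ have bounded intrinsic geometry, and let $\mu$ be a finite positive Borel measure on $D$. Then $\mu$ is a Carleson measure for $A^2(D)$ and $2$ if and only if $T_\mu$ is bounded on $A^2(D)$, if and only if the Berezin transform of $\mu$ is bounded.
\end{theorem}

Schatten classes on these domains are treated in \cite{COT}, and Asserda \cite{As} has studied line bundles over K\"ahler manifolds of bounded geometry. On strongly pseudoconvex domains there is a complete theory for the spaces $A^p_\alpha(D)$ of holomorphic functions in $L^p(\delta^\alpha\nu)$, where $\delta$ is the distance from the boundary and $\nu$ is the Lebesgue measure. The Carleson measures for $A^p_\alpha(D)$ and $q$ are called \emph{$(p,q;\alpha)$-skew Carleson}, and they were characterized in \cite{ARS,HLZ}. Let $T^\beta_\mu$ be the Toeplitz operator built from the kernel of $A^2_\beta(D)$. Work of \v Cu\v ckovi\'c and McNeal \cite{CM} and of Pau and Zhao \cite{PZ} led to a general description of its mapping properties, which contains the following statement.

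\begin{theorem}[Abate--Mongodi--Raissy \cite{AMR}]\label{th:amr}
Let $D\Subset\C^n$ be smooth and strongly pseudoconvex, $1<p_1,p_2<+\infty$ and $\alpha_1,\alpha_2>-1$, and let $\beta$ be large enough. Define $p$ and $\alpha$ by
\[
\frac2p=1+\frac1{p_1}-\frac1{p_2}\;,\qquad \frac{2\alpha}p=\beta+\frac{\alpha_1}{p_1}-\frac{\alpha_2}{p_2}\;.
\]
Then, for a finite positive Borel measure $\mu$, the operator $T^\beta_\mu\colon A^{p_1}_{\alpha_1}(D)\to A^{p_2}_{\alpha_2}(D)$ is continuous if and only if $\mu$ is $(p,2;\alpha)$-skew Carleson.
\end{theorem}

These theorems depend on a lower bound for the kernel: the normalized kernel at $w$ must have a fixed share of its mass in an intrinsic ball centered at $w$. The Carleson condition then reduces to a bound on the measure of such balls. On a general domain the lower bound fails, and no such reduction is possible (see Example~\ref{ex:annulus}). Bounded intrinsic geometry already fails for a real analytic domain of finite type in $\C^3$, on which the Bergman metric has unbounded curvature \cite{He2,Zi}. Thuc \cite{Th}, who also treats the Hartogs triangles by means of explicit formulas, asks to what extent the theory survives on a general pseudoconvex domain.

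We answer this question for large weights. The weights are the biholomorphically invariant ones. By Cheng--Yau \cite{CY} and Mok--Yau \cite{MY}, every bounded pseudoconvex domain carries a unique smooth function $\varrho>0$ such that
\[
\omega_D=i\partial\db\log\frac1\varrho\quad\text{is a complete K\"ahler metric and}\quad
\det\left(\frac{\partial^2\log(1/\varrho)}{\partial z_j\partial\bar z_k}\right)=\varrho^{-(n+1)}\;.
\]
The function $\varrho$ is bounded. On the ball $\varrho=1-\|z\|^2$, and on a smooth strongly pseudoconvex domain $\varrho$ is comparable to $\delta$. From now on
\[
A^p_\alpha(D)=L^p(\varrho^\alpha\nu)\cap\mathcal O(D)\;,
\]
so that on strongly pseudoconvex domains these are the spaces of Theorem~\ref{th:amr}. We write $K_\beta$ for the reproducing kernel of $A^2_\beta(D)$, and we set
\[
T^\beta_\mu f(z)=\int_DK_\beta(z,w)f(w)\,d\mu(w)\;,\qquad
\tilde\mu(w)=\int_D\frac{|K_\beta(z,w)|^2}{K_\beta(w,w)}\,d\mu(z)\;.
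\]
A \emph{measure} will always be positive, Borel and finite on compact sets. We fix the constants
\[
\kappa_n=\frac1{2\cdot10^5\,n}\;,\qquad m_n=\frac{n+1}{\kappa_n}\;,
\]
which we have not tried to optimize. Our main result is the following.

\begin{theorem}\label{th:main}
Let $D\Subset\C^n$ be any bounded pseudoconvex domain, and let $\beta\ge m_n$. For a measure $\mu$ on $D$ the following are equivalent:
\begin{itemize}
\item[(i)] $\mu$ is a Carleson measure for $A^2_\beta(D)$ and $2$;
\item[(ii)] $T^\beta_\mu$ is bounded on $A^2_\beta(D)$;
\item[(iii)] $\tilde\mu$ is bounded.
\end{itemize}
Moreover $\sup\tilde\mu\le\|T^\beta_\mu\|\le C_n\sup\tilde\mu$, where $C_n$ depends only on $n$. If $0<r<+\infty$ and $\beta\ge m_n/\min\{1,r\}^2$, then $T^\beta_\mu$ is in the Schatten class $S_r$ if and only if
\[
\int_D\tilde\mu(w)^rK_\beta(w,w)\varrho(w)^\beta\,d\nu(w)<+\infty\;.
\]
\end{theorem}

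Skew Carleson measures can be characterized in the same generality. Given $p$ and $\alpha$, put
\begin{equation}\label{eq:level}
m=\frac{2(n+1+\alpha)}p\;,\qquad\beta=m-n-1\;.
\end{equation}
Let $v=\varrho^{-n-1}\nu$ be the invariant volume, let $V(w)$ be the $v$-measure of the ball of center $w$ and radius $1$ for the metric $m\omega_D$, and set
\[
d\sigma=\frac{dv}V\;,\qquad
\B_{p,q}\mu(w)=\int_D\bigl|V(w)^{1-1/p}\varrho(w)^{m/2}K_\beta(z,w)\bigr|^q\,d\mu(z)\;.
\]

\begin{theorem}\label{th:skew}
Let $D\Subset\C^n$ be any bounded pseudoconvex domain, let $0<p,q<+\infty$, and assume that $m\ge m_n/\min\{1,p,q\}^2$. Let $\mu$ be a measure on $D$.
\begin{itemize}
\item[(i)] If $p\le q$, then $\mu$ is $(p,q;\alpha)$-skew Carleson if and only if $\B_{p,q}\mu$ is bounded. It is then vanishing if and only if $\B_{p,q}\mu(w)\to0$ as $w\to\partial D$.
\item[(ii)] If $p>q$, then $\mu$ is $(p,q;\alpha)$-skew Carleson if and only if $\B_{p,q}\mu\in L^{p/(p-q)}(\sigma)$. It is then always vanishing.
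\item[(iii)] If $p>1$, let $p'$ be the conjugate exponent and $\alpha'=p'm/2-n-1$. Then $T^\beta_\mu\colon A^p_\alpha(D)\to A^{p'}_{\alpha'}(D)$ is continuous (compact) if and only if $\mu$ is a (vanishing) $(p,2;\alpha)$-skew Carleson measure.
\end{itemize}
The corresponding norm equivalences hold with constants depending only on $n$, $p$ and $q$.
\end{theorem}

Part (iii) carries Theorem~\ref{th:amr} over to all bounded pseudoconvex domains for dual pairs of spaces. Example~\ref{ex:annulus} shows that, for fixed $m$, the equivalence cannot hold with domain-independent constants for any other pair of exponents in $(1,+\infty)$.

The size of the weight is a real restriction of our method. We prove nothing about small weights, and in particular nothing about the unweighted space $A^2(D)$ considered in \cite{Th}; thus our results do not contain Theorem~\ref{th:big}. We do not know the best value of $m_n$.

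The following theorem takes the place of the missing lower bound. It concerns polarized K\"ahler manifolds in general.

\begin{theorem}\label{th:peaks}
For every $n$ there is an integer $N$ with the following property. Let $(X,\omega)$ be a complete connected K\"ahler manifold of dimension $n$ with $\Ric(\omega)\ge-\kappa_n\omega$, and let $K$ be the Bergman kernel of a Hermitian holomorphic line bundle with curvature form $\omega$. Let $d$ be the distance, and $V(w)$ the volume of the unit ball centered at $w$. Then for every $a\in X$ there are points $z_1,\dots,z_N\in X$ such that
\[
V(w)|K(a,w)|\le2\max_{1\le j\le N}V(z_j)|K(a,z_j)|\,e^{-d(w,z_j)/20}\qquad\text{for all }w\in X\;.
\]
\end{theorem}

This is a relative estimate, since the kernel is compared with its own values. When $X$ is collapsed these values can be arbitrarily small, and the peaks $z_j$ can be arbitrarily far from $a$ and from each other. The known exponential estimates under a Ricci bound \cite{BDS} are absolute, and say nothing at that scale; the partial $C^0$ estimate of \cite{DS} requires non-collapsing. We shall in fact prove Theorems~\ref{th:main} and~\ref{th:skew} in the setting of Theorem~\ref{th:peaks}. They therefore also hold, uniformly, for pluricanonical forms of large order on complete K\"ahler--Einstein manifolds with negative Einstein constant, and for every polarized complete manifold with $\Ric(\omega)\ge0$.

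To prove Theorem~\ref{th:peaks} we use a slowly varying weight that brings all the peaks to the same height. We then show that the value at $a$ of a section is controlled by its mass on a sublevel set which has room for only boundedly many peaks. The sublevel set inequality is modelled on one of Herbort \cite{He1} and B\l ocki \cite{Bl} for the pluricomplex Green function, which Thuc \cite{Th} applied to Carleson measures. In place of the Green function we use the sections vanishing to high order at $a$ and a dimension count, a device familiar from the theory of adjoint bundles (see, e.g., \cite{AnS}). The use of Khinchine's inequality for $p>q$ is due to Luecking \cite{Lu2}, and the Schatten class criterion has the form found in \cite{Lu1,Zhu}.

Section~2 contains the basic estimates. In Section~3 we prove Theorem~\ref{th:peaks}. Section~4 deals with skew Carleson measures, and Section~5 with Toeplitz operators.

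\section{Preliminary results}

Throughout, $(X,\omega)$ is a complete connected K\"ahler manifold of dimension $n$, and $L\to X$ is a Hermitian holomorphic line bundle with curvature form $\omega$. Thus a local holomorphic frame has squared length $e^{-\phi}$ with $i\partial\db\phi=\omega$, and $\Ric(\omega)=-i\partial\db\log\det(\phi_{j\bar k})$. We assume that, for some $0<t\le1$,
\begin{equation}\label{eq:H}
\Ric(\omega)\ge-t^2\kappa_n\,\omega\;,
\end{equation}
and we put $\varepsilon=t/100$. Our notation is as follows.
\begin{itemize}
\item $F\preceq G$ means $F\le CG$, where $C$ depends only on $n$, $t$ and the exponents $p,q,r$ under consideration; $F\approx G$ means $F\preceq G\preceq F$.
\item $d$, $B(z,R)$, $\nabla$ and $\Delta$ refer to the Riemannian metric $\omega(\cdot,J\cdot)$. For a real function $\tau$ we have $|\db\tau|^2=\frac12|\nabla\tau|^2$.
\item $v$ is a fixed positive multiple of the Riemannian volume, $V(z)=v(B(z,1))$, and $d\sigma=dv/V$. The function $V$ is continuous.
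\item $|f|$ is the pointwise norm of a section $f$ of $L$, $\|f\|_p$ is its norm in $L^p=L^p(v)$, and $A^p$ is the space of holomorphic sections in $L^p$.
\item $P\colon L^2\to A^2$ is the orthogonal projection, and $K(z,w)\colon L_w\to L_z$ is its kernel. We identify $L_w$ isometrically with $\C$ when convenient, so that $K_w=K(\cdot,w)\in A^2$. Note that $|K(z,w)|=|K(w,z)|$.
\item $\K(z,w)=V(w)|K(z,w)|$ and $k_{p,w}=V(w)^{1-1/p}K_w$.
\item For a measure $\mu$ on $X$,
\[
\B_{p,q}\mu(w)=\int_X|k_{p,w}|^q\,d\mu\;,\qquad\tilde\mu(w)=\frac1{K(w,w)}\int_X|K_w|^2\,d\mu\;,
\]
with $\tilde\mu(w)=0$ if $K(w,w)=0$; and $T_\mu f(z)=\int_XK(z,a)f(a)\,d\mu(a)$.
\end{itemize}

\begin{rem}\label{rem:dict}
Let $D$ be a bounded pseudoconvex domain, and let $m,\beta$ be as in \eqref{eq:level}. Take $X=D$, $\omega=m\omega_D$, $v=\varrho^{-n-1}\nu$, and the trivial bundle in which the section $1$ has length $\varrho^{m/2}$. Then $\Ric(\omega)=-\frac{n+1}m\omega$, so \eqref{eq:H} means $m\ge m_n/t^2$. Moreover $A^p=A^p_\alpha(D)$, $A^2=A^2_\beta(D)$ and $K_w=\varrho(w)^{m/2}K_\beta(\cdot,w)$. A measure $\mu$ of the introduction corresponds to the measure $\varrho^{-qm/2}\mu$ here, with $q=2$ for Toeplitz operators and Berezin transforms. Under this dictionary the two sets of definitions agree.
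\end{rem}

We begin with two consequences of the Ricci bound.

\begin{lemma}\label{lem:vol}
For all $z,w\in X$,
\[
V(w)\preceq e^{\varepsilon d(z,w)}V(z)\qquad\text{and}\qquad\int_Xe^{-\varepsilon d(z,\cdot)}\,d\sigma\preceq1\;.
\]
\end{lemma}

\begin{proof}
Since $t\sqrt{(2n-1)\kappa_n}\le\varepsilon/3$, the Bishop--Gromov theorem gives $v(B(z,R))\le R^{2n}e^{\varepsilon R/3}V(z)$ for $R\ge1$. Taking $R=d(z,w)+1$ proves the first inequality. If $w\in B(z,R)$ then $B(z,R)\subset B(w,2R)$, so $v(B(z,R))\le(2R)^{2n}e^{2\varepsilon R/3}V(w)$. Hence $\sigma(B(z,R))\le(2R)^{2n}e^{2\varepsilon R/3}$, which implies the second inequality.
\end{proof}

In particular $V\approx V(z)$ on $B(z,2)$. Also, by Schur's test, the kernel $e^{-\varepsilon d}$ defines an operator of norm $\preceq1$ on $L^2(\sigma)$.

\begin{lemma}\label{lem:mean}
If $f$ is a holomorphic section of $L$ and $0<q<+\infty$, then
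\[
|f(z)|^q\preceq\int_{B(z,1)}|f|^q\,d\sigma\qquad\text{for all }z\in X\;.
\]
\end{lemma}

\begin{proof}
We have $i\partial\db|f|^2\ge-|f|^2\omega$, whence $\Delta|f|^2\ge-2n|f|^2$. So $u(z,s)=|f(z)|^2e^{\sqrt{2n}\,s}$ is subharmonic on $X\times\R$, whose Ricci curvature is at least $-1$. The mean value inequality of Li and Schoen \cite{LS} bounds any positive power of a nonnegative subharmonic function, at the center of a unit ball, by a constant times its average over the ball. The constant depends only on the dimension, the power and the Ricci bound. Apply this to $u^{q/2}$ at $(z,0)$. The unit ball there is contained in $B(z,1)\times(-1,1)$, and has volume $\approx V(z)$ by Bishop--Gromov.
\end{proof}

We shall repeatedly use the following fact \cite{GW}: if $\ell'>\ell$, then every $\ell$-Lipschitz function on $X$ is a uniform limit of smooth functions $\tau$ with $|\nabla\tau|\le\ell'$. The next lemma is the standard $L^2$ estimate with an additional weight, of which only the gradient is controlled. We write $|\eta|_\Theta$ for the norm of a $(0,1)$-form with respect to a positive $(1,1)$-form $\Theta$.

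\begin{lemma}\label{lem:dbar}
Let $\Psi$ and $\tau$ be smooth real functions with
\[
\Theta:=\omega+\Ric(\omega)+i\partial\db\Psi\ge\tfrac12\omega\;,\qquad|\nabla\tau|\le\tfrac12\;.
\]
Let $\eta$ be a $\db$-closed $L$-valued $(0,1)$-form in $L^2(e^{2\tau-\Psi}v)$. Then there is a section $u$ with $\db u=\eta$ and
\[
\int_X|u|^2e^{2\tau-\Psi}\,dv\le4\int_X|\eta|_\Theta^2\,e^{2\tau-\Psi}\,dv\;.
\]
\end{lemma}

\begin{proof}
Let $\db^*$ and $\db^*_\tau$ be the adjoints for the weights $e^{-\Psi}$ and $e^{2\tau-\Psi}$. Let $\xi$ be a smooth compactly supported $L$-valued $(0,1)$-form, and put $\zeta=e^\tau\xi$. Viewing $\Theta$ as an endomorphism by means of $\omega$, the Bochner--Kodaira inequality reads
\[
\int_X\bigl(|\db\zeta|^2+|\db^*\zeta|^2\bigr)e^{-\Psi}\,dv\ge\int_X\langle\Theta\zeta,\zeta\rangle e^{-\Psi}\,dv\;.
\]
We have $e^\tau\db\xi=\db\zeta-\db\tau\wedge\zeta$ and $e^\tau\db^*_\tau\xi=\db^*\zeta-(\db\tau\wedge)^*\zeta$, and
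\[
|\db\tau\wedge\zeta|^2+|(\db\tau\wedge)^*\zeta|^2=|\db\tau|^2|\zeta|^2\le\tfrac18|\zeta|^2\le\tfrac14\langle\Theta\zeta,\zeta\rangle\;.
\]
The triangle inequality gives
\[
\int_X\bigl(|\db\xi|^2+|\db^*_\tau\xi|^2\bigr)e^{2\tau-\Psi}\,dv\ge\frac14\int_X\langle\Theta\xi,\xi\rangle e^{2\tau-\Psi}\,dv\;.
\]
By completeness this extends to all $\xi$ in the domains of $\db$ and $\db^*_\tau$. The usual duality argument \cite{De} now produces $u$.
\end{proof}

Estimates of the following kind are known \cite{BDS}. We include the proof because we need an explicit rate.

\begin{lemma}\label{lem:kernel}
For all $z,w\in X$,
\begin{equation}\label{eq:decay}
|K(z,w)|\preceq\frac{e^{-d(z,w)/5}}{\sqrt{V(z)V(w)}}\;,\qquad\text{and hence}\qquad\K(z,w)\preceq e^{-d(z,w)/6}\;.
\end{equation}
If $a\in X$ and $f$ is a holomorphic section such that $|f|e^{-d(a,\cdot)/10}$ is bounded, then
\begin{equation}\label{eq:repr}
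f(a)=\int_XK(a,w)f(w)\,dv(w)\;,\qquad\text{so that}\qquad|f(a)|\le\int_X\K(a,\cdot)|f|\,d\sigma\;.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau$ be smooth and bounded, with $|\nabla\tau|\le\ell:=0.21$. Take $g\in L^2$ and put $f=Pg$. Lemma~\ref{lem:dbar}, with $\Psi=0$ and with $-\tau$ in place of $\tau$, gives a solution of $\db u=\db(e^{2\tau}f)$ with $\|e^{-\tau}u\|_2\le4\ell\|e^\tau f\|_2$. Then $h=e^{2\tau}f-u$ belongs to $A^2$, and $\|e^{-\tau}h\|_2\le2\|e^\tau f\|_2$. Therefore
\[
\|e^\tau f\|_2^2=\langle g,h\rangle+\langle f,u\rangle\le2\|e^\tau g\|_2\|e^\tau f\|_2+4\ell\|e^\tau f\|_2^2\;,
\]
and so $\|e^\tau Pg\|_2\preceq\|e^\tau g\|_2$. By Lemma~\ref{lem:mean} and the Hahn--Banach theorem, $K_w=Pg$ for some $g$ supported in $B(w,1)$ with $\|g\|_2\preceq V(w)^{-1/2}$. Choose $\tau$ within distance $1$ of $\frac15\min\{d(\cdot,w),d(z,w)\}$, and apply Lemma~\ref{lem:mean} to $K_w$ at $z$. This proves the first estimate in \eqref{eq:decay}, and the second follows from Lemma~\ref{lem:vol}.

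For \eqref{eq:repr}, write $d_a=d(a,\cdot)$. By Lemma~\ref{lem:vol} and \eqref{eq:decay}, both $e^{-d_a/7}f$ and $e^{d_a/7}K_a$ are in $L^2$. It is thus enough to approximate $f$ in $L^2(e^{-2d_a/7}v)$ by elements of $A^2$. Let $\chi_R$ be a smooth cut-off function, equal to $1$ on $B(a,R)$, supported in $B(a,R+1)$, with $|\nabla\chi_R|\preceq1$. Solve $\db u_R=f\db\chi_R$ by Lemma~\ref{lem:dbar}, with $\Psi=0$ and with $\tau$ within distance $1$ of $-\frac17\min\{d_a,R+1\}$. Then $\chi_Rf-u_R\in A^2$, and
\[
\int_X|u_R|^2e^{-2d_a/7}\,dv\preceq\int_{\{d_a\ge R\}}|f|^2e^{-2d_a/7}\,dv\longrightarrow0\;.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Ap}
Let $t\le p<+\infty$.
\begin{itemize}
\item[(i)] If $f\in A^p$ then $|f|e^{-d(a,\cdot)/100}$ is bounded for each $a\in X$. In particular \eqref{eq:repr} holds.
\item[(ii)] $\|k_{p,w}\|_p\preceq1$, and $k_{p,w}\to0$ uniformly on compact sets as $w\to\infty$ in $X$.
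\item[(iii)] If $p>1$, then $P$ is a projection of $L^p$ onto $A^p$ of norm $\preceq1$, and the span of the $K_w$ is dense in $A^p$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:mean} gives $|f|\preceq V^{-1/p}\|f\|_p$, and (i) follows from Lemma~\ref{lem:vol} because $\varepsilon/p\le1/100$. Similarly $|k_{p,w}(z)|\preceq V(z)^{-1/p}e^{-d(z,w)/7}$, which gives (ii). Finally $\int_X|K(z,w)|\,dv(w)\preceq1$, so $P$ is bounded on $L^p$ by Schur's test, and it fixes $A^p$ by (i). If $g\in L^{p'}$ annihilates every $K_w$ then $Pg=0$, so $\langle f,g\rangle=\langle Pf,g\rangle=\langle f,Pg\rangle=0$ for all $f\in A^p$.
\end{proof}

\section{Peaks of the Bergman kernel}

This section contains the proof of Theorem~\ref{th:peaks}. Until that proof is complete we take $t=1$, so that all constants depend only on $n$. Fix $a\in X$.

Let $\mathcal H$ be the Hilbert space of holomorphic sections in $L^2(\sigma)$, and let $\mathcal H_a$ be the subspace of those vanishing to order at least $8n$ at $a$. Let $S$ and $G$ be the sums of the squared pointwise norms of an orthonormal basis of $\mathcal H$ and of $\mathcal H_a$, respectively. These functions are smooth, and the series can be differentiated term by term. Moreover $S(z)$ and $G(z)$ are the suprema of $|f(z)|^2$ over the unit balls of the two spaces. Lemma~\ref{lem:mean} and the Cauchy estimates give
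\begin{equation}\label{eq:G}
0\le G\le S\preceq1\;,\qquad G(z)=O\bigl(d(z,a)^{16n}\bigr)\quad\text{as }z\to a\;,
\end{equation}
where the last bound need not be uniform. Counting Taylor coefficients we get
\begin{equation}\label{eq:codim}
\int_X(S-G)\,d\sigma=\dim(\mathcal H/\mathcal H_a)\le(8n)^n\;.
\end{equation}
By \eqref{eq:decay} the section $V(w)K_w$ has norm $\preceq1$ in $\mathcal H$. Hence $\K(z,w)\preceq S(z)^{1/2}$, and taking the geometric mean with \eqref{eq:decay} yields
\begin{equation}\label{eq:thin}
\K(z,w)\preceq S(z)^{1/4}e^{-d(z,w)/12}\;.
\end{equation}

The next lemma says that the value of a section at $a$ only depends on its size where $G$ is small. It is essential that the loss is a small power of $\lambda$.

\begin{lemma}\label{lem:sublevel}
Let $W>0$ be such that $\log W$ is $\frac1{20}$-Lipschitz, let $0<\lambda\le1$, and let $f$ be a holomorphic section in $L^2(W^2\sigma)$. Then there is a holomorphic section $g$ with $g(a)=f(a)$ and
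\[
\int_X|g|^2W^2\,d\sigma\preceq\lambda^{-1/4}\int_{\{G<\lambda\}}|f|^2W^2\,d\sigma\;.
\]
\end{lemma}

\begin{proof}
Let $I$ be the integral on the right. If $G\equiv0$ we take $g=f$, so assume $G\not\equiv0$. By Lemma~\ref{lem:vol}, $V$ is comparable to $\sup_wV(w)e^{-\varepsilon d(\cdot,w)}$, whose logarithm is $\varepsilon$-Lipschitz. So there is a smooth function $\tau$ with $|\nabla\tau|\le\frac12$ and $e^{2\tau}\,dv\approx W^2\,d\sigma$.

Write $G=\sum_j|g_j|^2$ with $g_j$ holomorphic. At a given point choose a frame whose weight $\phi$ vanishes there together with its differential, and put $\Gamma=i\sum_j\partial g_j\wedge\overline{\partial g_j}$. At that point $i\partial\db G=\Gamma-G\omega$, and $i\partial G\wedge\db G\le G\,\Gamma$ by the Cauchy--Schwarz inequality. For every $s>0$ it follows that
\[
i\partial\db\log(G+s)\ge-\omega+\frac{s\,\Gamma}{(G+s)^2}\ge-\omega+\frac{s\,i\partial G\wedge\db G}{(G+s)^3}\;.
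\]
For $0<s\le1$ set
\[
\Psi_s=\tfrac18\log(G+s)+\tfrac18\log(G+\lambda)\;.
\]
The corresponding form $\Theta_s$ of Lemma~\ref{lem:dbar} satisfies
\[
\Theta_s\ge\frac12\omega+\frac{\lambda\,i\partial G\wedge\db G}{8(G+\lambda)^3}\;,\qquad\text{so that}\qquad|\db G|^2_{\Theta_s}\le64\lambda^2\quad\text{on }\{G\le\lambda\}\;.
\]

Fix a smooth $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,+\infty)$, and put $\eta=f\,\db\bigl(\chi(G/\lambda)\bigr)$. We first check that $\eta$ is square integrable. Since $\Delta G\ge-2nG$ and $G\preceq1$, Caccioppoli's inequality gives $\int_{B(w,1)}|\nabla G|^2\,d\sigma\preceq1$ for all $w$. By Lemma~\ref{lem:mean} and Fubini's theorem, $\int_X|f|^2|\nabla G|^2W^2\,d\sigma\preceq\int_X|f|^2W^2\,d\sigma$. As $\Psi_s$ is bounded, $\eta\in L^2(e^{2\tau-\Psi_s}v)$.

The form $\eta$ vanishes outside $\{\lambda/2<G<\lambda\}$. On this set $|\eta|_{\Theta_s}\preceq|f|$ and $e^{-\Psi_s}\preceq\lambda^{-1/4}$. So Lemma~\ref{lem:dbar} gives $u_s$ with $\db u_s=\eta$ and
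\[
\int_X|u_s|^2e^{-\Psi_s}W^2\,d\sigma\preceq\lambda^{-1/4}I\;.
\]
The weights $e^{-\Psi_s}$ increase as $s$ decreases. By weak compactness and monotone convergence we obtain, as $s\to0$, a solution of $\db u=\eta$ with
\[
\int_X|u|^2G^{-1/8}(G+\lambda)^{-1/8}W^2\,d\sigma\preceq\lambda^{-1/4}I\;.
\]
Near $a$ we have $\eta=0$, so $u$ is holomorphic there. By \eqref{eq:G} the function $G^{-1/8}$ is not integrable near $a$, and therefore $u(a)=0$. Since $G\preceq1$, the section $g=\chi(G/\lambda)f-u$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:peaks}]
Put $x(w)=\K(a,w)$; we may assume $x\not\equiv0$. The function $x$ is continuous and tends to $0$ at infinity. Define
\[
W(z)=\max_{w\in X}x(w)e^{-d(z,w)/20}\;,\qquad y=\frac xW\;,\qquad M=\int_Xy^2\,d\sigma\;.
\]
Then $\log W$ is $\frac1{20}$-Lipschitz and $0\le y\le1$. Since $W\ge W(a)e^{-d(a,\cdot)/20}$, it follows from \eqref{eq:decay} that $0<M<+\infty$. The main point is to prove that $M\preceq1$.

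\smallskip
\textsl{Step 1: a test section.} The section $f_0=VW^{-2}K_a$ has pointwise norm $x/W^2=O(e^{-d(a,\cdot)/15})$, so it belongs to $L^2$. Let $f=Pf_0$. Then
\[
f(a)=\int_X|K(a,w)|^2\frac{V(w)}{W(w)^2}\,dv(w)=M\;.
\]
By \eqref{eq:thin}, and because $\frac1{12}-\frac1{20}=\frac1{30}$,
\[
W(z)|f(z)|\le\int_X\K(z,w)\frac{W(z)}{W(w)}y(w)\,d\sigma(w)\preceq S(z)^{1/4}Y(z)\;,
\]
where $Y(z)=\int_Xe^{-d(z,\cdot)/30}y\,d\sigma$. Lemma~\ref{lem:vol} gives $Y\preceq1$ and $\int_XY^2\,d\sigma\preceq M$. In particular $f\in L^2(W^2\sigma)$. On $\{G<\lambda\}$ we have $S^{1/2}\le\lambda^{1/2}+(S-G)^{1/2}$. Hence, by \eqref{eq:codim},
\begin{equation}\label{eq:mass}
\begin{aligned}
\int_{\{G<\lambda\}}|f|^2W^2\,d\sigma
&\preceq\lambda^{1/2}\int_XY^2\,d\sigma+\left(\int_X(S-G)\,d\sigma\right)^{1/2}\left(\int_XY^4\,d\sigma\right)^{1/2}\\
&\preceq\lambda^{1/2}M+M^{1/2}\;.
\end{aligned}
\end{equation}

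\smallskip
\textsl{Step 2: the bound for $M$.} Let $g$ be given by Lemma~\ref{lem:sublevel}. By Lemma~\ref{lem:mean} the function $W|g|$ is bounded, so \eqref{eq:repr} applies to $g$. Thus
\[
M^2=|g(a)|^2\le\left(\int_Xy\,W|g|\,d\sigma\right)^2\le M\int_X|g|^2W^2\,d\sigma\;.
\]
Together with \eqref{eq:mass} this gives
\[
M\le C\bigl(\lambda^{1/4}M+\lambda^{-1/4}M^{1/2}\bigr)\qquad\text{for all }0<\lambda\le1\;,
\]
where $C\ge1$ depends only on $n$. Choosing $\lambda=(2C)^{-4}$ we get $M\le16C^4$.

\smallskip
\textsl{Step 3: counting the peaks.} Let $E=\{x=W\}$. Lemma~\ref{lem:mean} applied to $K_a$ shows that $\int_{B(w,1)}y^2\,d\sigma\succeq1$ for every $w\in E$. So any subset of $E$ whose points are at mutual distance at least $2$ has $\preceq M\preceq1$ elements. Let $\{z_j\}$ be a maximal such subset.

Given $z\in X$, let $w$ realize the maximum in the definition of $W(z)$. Then
\[
W(z)\ge W(w)e^{-d(z,w)/20}\ge x(w)e^{-d(z,w)/20}=W(z)\;,
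\]
so $w\in E$. Choose $j$ with $d(w,z_j)<2$. Since $x(w)=W(w)\le e^{1/10}x(z_j)$, we conclude that
\[
x(z)\le W(z)\le e^{1/5}x(z_j)e^{-d(z,z_j)/20}\;.
\]
As $e^{1/5}<2$, the theorem follows (repeat some of the $z_j$ if necessary).
\end{proof}

We shall use the theorem through a reverse H\"older inequality. Call a positive function $F$ \emph{slow} if $\log F$ is $\frac1{40}$-Lipschitz. We return to a general $t$ in \eqref{eq:H}.

\begin{corollary}\label{cor:RH}
For every $q\in[t,+\infty)$, every slow function $F$ and every $a\in X$,
\[
\left(\int_X\K(a,\cdot)^qF^q\,d\sigma\right)^{1/q}\approx\sup_{w\in X}\K(a,w)F(w)\;.
\]
In particular, up to constants, the left-hand side does not depend on $q$.
\end{corollary}

\begin{proof}
The inequality $\succeq$ follows from Lemma~\ref{lem:mean} applied to $K_a$. Theorem~\ref{th:peaks} gives
\[
\K(a,w)F(w)\le2\max_j\K(a,z_j)F(z_j)e^{-d(w,z_j)/40}\;.
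\]
Since $q/40\ge\varepsilon$, the inequality $\preceq$ follows from Lemma~\ref{lem:vol}.
\end{proof}

\section{Skew Carleson measures on weighted Bergman spaces}

For a measure $\mu$ on $X$, let $\|\mu\|_{p,q}$ be the supremum of $\int_X|f|^q\,d\mu$ over the unit ball of $A^p$. By Remark~\ref{rem:dict}, the next statement contains parts (i) and (ii) of Theorem~\ref{th:skew}.

\begin{theorem}\label{th:carleson}
Assume \eqref{eq:H}, let $t\le p,q<+\infty$, and let $\mu$ be a measure on $X$.
\begin{itemize}
\item[(i)] If $p\le q$, then $\|\mu\|_{p,q}\approx\sup\B_{p,q}\mu$. When this is finite, $\mu$ is vanishing if and only if $\B_{p,q}\mu$ tends to $0$ at infinity.
\item[(ii)] If $p>q$, then $\|\mu\|_{p,q}\approx\|\B_{p,q}\mu\|_{L^{p/(p-q)}(\sigma)}$. When this is finite, $\mu$ is vanishing.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\B=\B_{p,q}\mu$, so that $\B(w)=V(w)^{-q/p}\int_X\K(a,w)^q\,d\mu(a)$. Applying Lemma~\ref{lem:mean} to $K_a$ and integrating in $a$ we get
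\begin{equation}\label{eq:Bmean}
\B(z)\preceq\int_{B(z,1)}\B\,d\sigma\;.
\end{equation}

\smallskip
\noindent\textbf{Sufficiency.} For a section or function $f$ put
\[
f^*(z)=\sup_{w\in X}|f(w)|e^{-d(z,w)/40}\;.
\]
If $0\ne f\in A^p$, then $f^*$ is finite by Lemma~\ref{lem:Ap}(i), and hence slow. By \eqref{eq:repr} and Corollary~\ref{cor:RH},
\[
|f(a)|^q\le\left(\int_X\K(a,\cdot)f^*\,d\sigma\right)^q\preceq\int_X\K(a,\cdot)^q(f^*)^q\,d\sigma\;.
\]
Integrate with respect to $\mu$. With $\Phi_f=V^{1/p}f^*$ the result is
\begin{equation}\label{eq:dom}
\int_X|f|^q\,d\mu\preceq\int_X\Phi_f^q\,\B\,d\sigma\;.
\end{equation}
Lemmas~\ref{lem:vol} and~\ref{lem:mean} give $V(z)|f(w)|^p\preceq e^{\varepsilon d(z,w)}\int_{B(w,1)}|f|^p\,dv$, and therefore
\begin{equation}\label{eq:max}
\Phi_f(z)^p\preceq\int_X|f|^pe^{-(p/40-\varepsilon)d(z,\cdot)}\,dv\;.
\end{equation}
Since $p/40-\varepsilon\ge\varepsilon$, the norm of $\Phi_f$ in $L^p(\sigma)$ and in $L^\infty$ is $\preceq\|f\|_p$. So the same holds in $L^q(\sigma)$ if $q\ge p$. The upper bounds for $\|\mu\|_{p,q}$ now follow from \eqref{eq:dom} and H\"older's inequality.

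If $\{f_j\}$ is bounded in $A^p$ and tends to $0$ uniformly on compact sets, then $\Phi_{f_j}\to0$ uniformly on compact sets, by \eqref{eq:max}. Split the last integral in \eqref{eq:dom} into a large compact set and its complement. This shows that $\int_X|f_j|^q\,d\mu\to0$ if $p\le q$ and $\B$ is bounded and tends to $0$ at infinity, and also if $p>q$ and $\B\in L^{p/(p-q)}(\sigma)$.

\smallskip
\noindent\textbf{Necessity.} We distinguish two cases.

\textsl{Case 1: $p\le q$.} Both assertions follow by testing on $k_{p,w}$, thanks to Lemma~\ref{lem:Ap}(ii).

\textsl{Case 2: $p>q$.} Assume $\|\mu\|_{p,q}<+\infty$. By duality it suffices to prove that
\begin{equation}\label{eq:dual}
\int_X\Phi^q\B\,d\sigma\preceq\|\mu\|_{p,q}
\end{equation}
for all bounded, compactly supported $\Phi\ge0$ with $\int_X\Phi^p\,d\sigma=1$. The function
\[
F(z)=\left(\int_X\frac{\Phi^p}Ve^{-pd(z,\cdot)/40}\,d\sigma\right)^{1/p}
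\]
is slow, and $\|F\|_p\preceq1$ by Lemma~\ref{lem:vol}. H\"older's inequality gives $\int_{B(w,1)}\Phi^q\,d\sigma\preceq V(w)^{q/p}F(w)^q$. Using \eqref{eq:Bmean}, Fubini's theorem and Corollary~\ref{cor:RH} we obtain
\[
\int_X\Phi^q\B\,d\sigma\preceq\int_X\int_X\K(a,\cdot)^qF^q\,d\sigma\,d\mu(a)\preceq\int_XQ^q\,d\mu\;,
\]
where $Q(a)^2=\int_X\K(a,\cdot)^2F^2\,d\sigma$. By \eqref{eq:decay} we have $Q\preceq F$, so $\|Q\|_p\preceq1$.

Let $\{h_j\}$ be an orthonormal basis of $L^2$ made of compactly supported sections, and put $f_j=P(V^{1/2}Fh_j)$. Parseval's identity gives $\sum_j|f_j|^2=Q^2$; in particular $f_j\in A^p$. Let $r_j$ be the Rademacher functions, and let $g_s=\sum_{j\le k}r_j(s)f_j$. By Khinchine's inequality, used twice, and Jensen's inequality,
\begin{align*}
\int_X\Bigl(\sum_{j\le k}|f_j|^2\Bigr)^{q/2}d\mu
&\preceq\int_0^1\int_X|g_s|^q\,d\mu\,ds
\le\|\mu\|_{p,q}\left(\int_0^1\|g_s\|_p^p\,ds\right)^{q/p}\\
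&\preceq\|\mu\|_{p,q}\|Q\|_p^q\;.
\end{align*}
Letting $k\to+\infty$ proves \eqref{eq:dual}.
\end{proof}

\section{Bounded, compact and Schatten class Toeplitz operators}

When we say that $T_\mu$ acts on a space, it is understood that the integral defining $T_\mu f(z)$ converges absolutely for every $z$ and every $f$ in that space. The next theorem gives Theorem~\ref{th:skew}(iii) and the first part of Theorem~\ref{th:main}.

\begin{theorem}\label{th:toeplitz}
Assume \eqref{eq:H} with $t=1$, let $1<p<+\infty$, and let $\mu$ be a measure on $X$. Then $T_\mu\colon A^p\to A^{p'}$ is continuous (compact) if and only if $\mu$ is a (vanishing) Carleson measure for $A^p$ and $2$, and $\|T_\mu\|\approx\|\mu\|_{p,2}$. For $p=2$,
\[
\sup\tilde\mu\le\|T_\mu\|=\|\mu\|_{2,2}\preceq\sup\tilde\mu\;.
\]
\end{theorem}

\begin{proof}
Suppose that the inclusion $\iota\colon A^p\to L^2(\mu)$ is bounded. By Lemma~\ref{lem:Ap}(iii), the adjoint $(\iota P)^*=P(\iota P)^*$ maps $L^2(\mu)$ into $A^{p'}$, with norm $\preceq\|\iota\|$. Pairing with $K_z$ shows that $(\iota P)^*\iota f(z)=T_\mu f(z)$. Hence $\|T_\mu\|\preceq\|\mu\|_{p,2}$, and $T_\mu$ is compact if $\iota$ is.

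Conversely, suppose that $T_\mu$ is continuous. Then $\int_X|K_z|^2\,d\mu=T_\mu K_z(z)$ is finite, and the reproducing formula gives
\[
\int_X|f|^2\,d\mu=\langle T_\mu f,f\rangle\le\|T_\mu f\|_{p'}\|f\|_p
\]
for every $f$ in the span of the kernels. By density and Fatou's lemma the inequality holds for all $f\in A^p$. So $\|\mu\|_{p,2}\le\|T_\mu\|$, and $\iota$ is compact if $T_\mu$ is. By Montel's theorem, $\iota$ is compact exactly when $\mu$ is vanishing.

For $p=2$ we have $T_\mu=\iota^*\iota$, and clearly $\sup\tilde\mu\le\|\mu\|_{2,2}$. Put $\vartheta(w)=V(w)K(w,w)$. Then
\begin{equation}\label{eq:theta}
\B_{2,2}\mu=\vartheta\tilde\mu\qquad\text{and}\qquad\vartheta\preceq1
\end{equation}
by \eqref{eq:decay}. The last inequality of the statement follows from Theorem~\ref{th:carleson}.
\end{proof}

We now complete the proof of Theorem~\ref{th:main}. Let $d\Lambda=K(w,w)\,dv(w)=\vartheta\,d\sigma$; in the setting of Remark~\ref{rem:dict} this is the measure $K_\beta(w,w)\varrho^\beta\,d\nu$.

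\begin{theorem}\label{th:schatten}
Assume \eqref{eq:H}, let $t\le r<+\infty$, and let $\mu$ be a measure on $X$. Then
\[
\tr(T_\mu^r)\approx\int_X\tilde\mu^r\,d\Lambda\approx\int_X(\B_{2,2}\mu)^r\,d\sigma\;,
\]
where the trace is $+\infty$ unless $T_\mu$ is a compact operator on $A^2$.
\end{theorem}

\begin{proof}
We may assume that $\mu$ has compact support. Indeed, if $\mu$ is restricted to larger and larger balls, the two integrals converge by monotone convergence, and the trace converges by the min-max principle.

So $T_\mu$ is compact, and we may assume $T_\mu\ne0$. Let $\{e_j\}$ be an orthonormal basis of $A^2$ made of eigenvectors, with eigenvalues $\lambda_j$, and write $b=\B_{2,2}\mu$. Then
\[
b=V\sum_j\lambda_j|e_j|^2\;,\qquad\tilde\mu=\frac{\sum_j\lambda_j|e_j|^2}{\sum_j|e_j|^2}\;.
\]
By Jensen's inequality, $\int_X\tilde\mu^r\,d\Lambda$ is at most $\sum_j\lambda_j^r$ if $r\ge1$, and at least $\sum_j\lambda_j^r$ if $r\le1$. The function $b$ is continuous and tends to $0$ at infinity, so $b^*$ is slow and bounded. Since $b(z)\le b^*(w)e^{d(z,w)/40}$, formulas \eqref{eq:dom} and \eqref{eq:max} with $p=q=2$ give
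\begin{equation}\label{eq:opineq}
\int_X|f|^2\,d\mu\preceq\int_X|f|^2b^*\,dv\qquad\text{for all }f\in A^2\;.
\end{equation}

\textsl{Case 1: $r\ge1$.} By \eqref{eq:opineq} and Jensen's inequality, $\lambda_j^r\preceq\int_X|e_j|^2(b^*)^r\,dv$. By \eqref{eq:Bmean}, $b^*(z)^r\preceq\int_Xb^re^{-rd(z,\cdot)/40}\,d\sigma$. Using \eqref{eq:theta} we get
\[
\sum_j\lambda_j^r\preceq\int_X(b^*)^r\,d\sigma\preceq\int_Xb^r\,d\sigma\preceq\int_X\tilde\mu^r\,d\Lambda\le\sum_j\lambda_j^r\;.
\]

\textsl{Case 2: $r<1$.} Now \eqref{eq:theta} gives
\[
\sum_j\lambda_j^r\le\int_X\tilde\mu^r\,d\Lambda\preceq\int_Xb^r\,d\sigma\le\int_X(b^*)^r\,d\sigma\;,
\]
and it remains to bound the last integral by the first sum. If $w$ realizes the supremum in $b^*(z)$, then $b(w)=b^*(w)$, as in Step~3 of the proof of Theorem~\ref{th:peaks}. Hence, by \eqref{eq:Bmean},
\[
b^*(z)^r=b(w)b^*(w)^{r-1}e^{-rd(z,w)/40}\preceq\int_Xb\,(b^*)^{r-1}e^{-rd(z,\cdot)/40}\,d\sigma\;.
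\]
Integrating in $z$ gives $\int_X(b^*)^r\,d\sigma\preceq\int_Xb\,(b^*)^{r-1}\,d\sigma$.

By \eqref{eq:decay} and Schur's test, $P$ has norm $\preceq1$ on $L^2(b^*v)$. So \eqref{eq:opineq} implies that $T_\mu P\le Cb^*$ as operators on $L^2$, with $C\preceq1$. The L\"owner--Heinz inequality yields $(Cb^*+s)^{r-1}\le(T_\mu P+s)^{r-1}$ for $s>0$. Test this on $e_j$, multiply by $\lambda_j$, sum over $j$, and let $s\to0$. The result is $\int_Xb\,(b^*)^{r-1}\,d\sigma\preceq\sum_j\lambda_j^r$, as required.
\end{proof}

We end with an example in which the kernel has two peaks. It shows that the classical approach cannot work in our generality, and that the restriction to dual exponents in Theorem~\ref{th:toeplitz} is necessary.

\begin{example}\label{ex:annulus}
Let $D=\{e^{-R}<|z|<1\}\subset\C$ with $R$ large. Fix an even integer $m\ge m_1$ and use the dictionary of Remark~\ref{rem:dict}. In this example the constants may depend on $m$, but not on $R$. With $s=\log(1/|z|)$ and $\varphi(s)=\frac{2R}\pi\sin\frac{\pi s}R$, we have $\varrho=|z|\varphi(s)$ and $dv=\varphi^{-2}\,ds\,d\theta$. The sections $e_j=z^{j-m/2}$, $j\in\mathbb Z$, form an orthogonal basis of $A^2$, and $|e_j|=e^{-js}\varphi^{m/2}$. For $r\ge1$ and $j\ge1$, direct integration gives
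\[
\|e_0\|_r\approx R^{m/2-1/r}\;,\qquad\|e_j\|_r\approx j^{1/r-m/2}\;,\qquad\|e_{-j}\|_r=e^{jR}\|e_j\|_r\;.
\]
The $j$-th term of the expansion of $K_a$ has $L^r$ norm $|e_j(a)|\,\|e_j\|_r/\|e_j\|_2^2$, and $\|K_a\|_r$ lies between the largest of these numbers and their sum. If $1\le s=s(a)\le R/2$ it follows that
\begin{equation}\label{eq:annulus}
\|K_a\|_r\approx\varphi(s)^{m/2}\bigl(R^{1-m/2-1/r}+e^{-s}\bigr)\;.
\end{equation}

Let $1<p_1,p_2<+\infty$, and define $p$ as in Theorem~\ref{th:amr}, so that $2/p'=1/p_1'+1/p_2$. Choose $a$ with $e^{-s}=R^{1-m/2-1/p'}$, and let $\mu$ be the unit mass at $a$. By Lemma~\ref{lem:Ap}(iii), for $1<r<+\infty$ evaluation at $a$ has norm $\approx\|K_a\|_{r'}$ on $A^r$. Therefore
\[
\frac{\|T_\mu\|_{A^{p_1}\to A^{p_2}}}{\|\mu\|_{p,2}}\approx\frac{\|K_a\|_{p_1'}\|K_a\|_{p_2}}{\|K_a\|_{p'}^2}\approx R^{\frac12\left|\frac1{p_1'}-\frac1{p_2}\right|}\;.
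\]
This is unbounded as $R\to+\infty$ unless $p_2=p_1'$. It also shows that one cannot take $N=1$ in Theorem~\ref{th:peaks}: a single peak $z_1$ would give $\|K_a\|_r\approx|K(a,z_1)|V(z_1)^{1/r}$ for all $r\ge1$, and the quotient would be bounded.

Finally, $s\approx\log R$ and $V\preceq1$, so \eqref{eq:annulus} with $r=2$ gives $V(a)K(a,a)\to0$. Thus the kernel has no uniform lower bound on the diagonal. The measure $\mu/K(a,a)$ has Carleson norm $1$ on $A^2$, while the ratio between its mass on $B(a,1)$ and the volume of that ball tends to infinity.
\end{example}

\end{document}
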